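\documentclass{article}
\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{amssymb}

\theoremstyle{definition}
\newtheorem{defi}{Definition}

\theoremstyle{plain}
\newtheorem{thm}[defi]{Theorem}
\newtheorem{lem}[defi]{Lemma}
\newtheorem{cor}[defi]{Corollary}
\newtheorem{ques}[defi]{Question}

\theoremstyle{remark}
\newtheorem{sclaim}{Claim}[defi]

\newcommand{\re}{{\upharpoonright}}
\newcommand{\Y}{{\mathcal Y}}
\newcommand{\LL}{{\mathbb L}}
\newcommand{\MM}{{\mathbb M}}
\newcommand{\TT}{{\mathbb T}}
\newcommand{\cc}{{\mathfrak c}}
\newcommand{\cof}{{\mathsf{cof}}}
\newcommand{\cf}{{\mathrm{cf}}}
\newcommand{\stem}{{\mathrm{stem}}}
\newcommand{\suc}{{\mathrm{succ}}}
\newcommand{\sub}{\subseteq}
\newcommand{\twoom}{2^\omega}
\newcommand{\twolom}{2^{<\omega}}
\newcommand{\omlom}{\omega^{<\omega}}
\newcommand{\omom}{\omega^\omega}
\newcommand{\ha}{{}^\frown}

\title{Cofinalities of the Laver and Miller ideals:\\ a short proof}
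\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent We give a short, self-contained proof of the ZFC theorem of Brendle, Khomskii and Wohofsky that
the Laver ideal $\ell^0$ and the Miller ideal $m^0$ satisfy $\cf(\cof(\ell^0))>\cc$ and $\cf(\cof(m^0))>\cc$.
An elementary construction, the same for both kinds of trees, replaces the constant or one-to-one property.
\end{abstract}

\section{Introduction}

In this note we reprove the main result of Brendle, Khomskii and Wohofsky \cite[Corollary 18]{BKW17}:
in ZFC, the cardinals $\cof(\ell^0)$ and $\cof(m^0)$ have cofinality greater than $\cc$, and in particular
they exceed $\cc$ (Corollary~\ref{main} below). The earlier result for the Marczewski ideal is in~\cite{JMS92};
for later developments see~\cite{Re16,SS23,CM25}.

The original proof combines a diagonalization with theorems of Miller~\cite{Mi84} and Gray~\cite{Gra80}, by which
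a continuous map into $\twoom$ is constant or one-to-one on the branches of a suitable subtree. Most of the work
lies in Gray's theorem. Its proof in \cite[Theorem 16]{BKW17} attaches reals to the nodes by pure decision and fusion,
defines an ordinal rank, and then, in the harder of two cases, builds a sequence of fronts. The generalization
in~\cite{CM25} follows the same plan. We avoid these theorems altogether. The diagonalization turns out to tolerate
countably many exceptions (Section~2), and once these are allowed, the subtree it needs can be built directly,
one node at a time (Section~3).

Let $T\sub\omlom$ be a tree and $\sigma\in T$. We write $[T]$ for the set of infinite branches of $T$,
$T_\sigma$ for the tree of nodes of $T$ comparable with $\sigma$, and $\suc_T(\sigma)$ for $\{k:\sigma\ha k\in T\}$.
The node $\sigma$ is {\em splitting} if $|\suc_T(\sigma)|>1$. Its {\em level} is the number of splitting nodes
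that it properly extends. The shortest splitting node is $\stem(T)$.

\begin{defi}[Miller and Laver trees]
A nonempty tree $T\sub\omlom$ is a {\em Miller tree} if every node has a splitting extension and
$\suc_T(\sigma)$ is infinite for every splitting $\sigma$. It is a {\em Laver tree} if, in addition, all nodes extending
the stem are splitting. We denote these collections by $\MM$ and $\LL$, and write $S\le T$ for inclusion
between members of the same collection.
\end{defi}

Each branch of such a tree passes through infinitely many splitting nodes. In~\cite{BKW17} Miller trees may also have
finitely splitting nodes. Every such tree contains one of ours, so the ideal defined next is the same.
From now on $\TT$ is either $\LL$ or $\MM$.

\begin{defi}[The ideal and its cofinality]
A set $X\sub\omom$ is in $t^0$ if every $T\in\TT$ has some $S\le T$ with no branch in $X$.
This ideal is called $\ell^0$ for $\TT=\LL$ and $m^0$ for $\TT=\MM$.
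A {\em basis} is a subfamily of $t^0$ containing a superset of each member of $t^0$, and $\cof(t^0)$ is the
least size of a basis.
\end{defi}

We need three well-known facts, whose usual proofs are included to keep the note self-contained.

\begin{lem}[Folklore]\label{basic}
\leavevmode
\begin{enumerate}
\item[(a)] Every subset of $\omom$ of size less than $\cc$ is in $t^0$.
\item[(b)] $t^0$ is closed under countable unions.
\item[(c)] If $A\sub\omega$ is infinite and $\Y\sub t^0$ has size less than $\cof(t^0)$, then some $X\in t^0$
with $X\sub A^\omega$ is contained in no member of $\Y$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) Given $T$, divide the immediate successors of each splitting node into two infinite parts, numbered $0$ and $1$.
For $w\in\twoom$, keep only part $w(n)$ at the splitting nodes of level $n$. This gives $\cc$ conditions below $T$,
no two with a common branch. A set of size less than $\cc$ misses the branches of one of them.

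(b) First, for $X\in\ell^0$ and $T\in\LL$, one can avoid $X$ without changing the stem. Call a splitting node of $T$ {\em good}
if it is the stem of some $S\le T$ with $[S]\cap X=\emptyset$. A node with infinitely many good immediate successors is good:
take the union of the witnesses. So if $\stem(T)$ were not good, removing the good nodes and their extensions would leave a Laver tree
without good nodes, contradicting $X\in\ell^0$.

Now let $X_n\in t^0$ for $n\in\omega$, and $T^0\in\TT$. Obtain $T^{n+1}$ from $T^n$ by shrinking $T^n_\tau$ to a condition with no
branch in $X_n$, for each immediate successor $\tau$ of a splitting node of level $n$. In the Laver case keep $\tau$ as the stem.
This step preserves the splitting nodes of level at most $n$ and their immediate successors. Hence $\bigcap_nT^n$ is a
condition, and it has no branch in $\bigcup_nX_n$.

(c) A bijection from $\omega$ onto $A$ induces a bijection $h:\omom\to A^\omega$ and identifies $\TT$ with the set of conditions
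contained in $A^{<\omega}$. Any other condition $T$ has a node $\sigma$ with $[T_\sigma]\cap A^\omega=\emptyset$.
Therefore $h$ is an isomorphism between $t^0$ and $\{X\in t^0:X\sub A^\omega\}$, and the family $\{Y\cap A^\omega:Y\in\Y\}$
is too small to be a basis of the latter ideal.
\end{proof}

Several ingredients below come from earlier work. Theorem~\ref{diag} adapts the diagonalization of \cite[Theorem 13]{BKW17}.
The reals $z_\sigma$ in the proof of Theorem~\ref{thin} are an elementary version of the limit reals used in
minimality proofs~\cite{Mi84,Gro87,BKW17}, called guiding reals in~\cite{BG22}; those proofs also aim to recover a branch from a real.
Treating the nodes of a tree one at a time goes back to Laver~\cite{La76}. Dense sets of trees meeting
certain other trees in at most one branch appear in~\cite{Br95}, and the sets $A_z$ form the classical almost disjoint
family of branches of $\twolom$. What we believe to be new is the use of countably many exceptions together with
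Claim~\ref{record}, which takes the place of the ranks and fronts.

\section{The thin trace property}

\begin{defi}
Let $(A_\alpha:\alpha<\cc)$ be a sequence of infinite subsets of $\omega$. A tree $S\in\TT$ is {\em thin} for this sequence if
\[ |[S]\cap A_\alpha^\omega|\le1\quad\text{for all but countably many }\alpha<\cc. \]
$\TT$ has the {\em thin trace property} if, for some such sequence, every $T\in\TT$ has a thin $S\le T$.
\end{defi}

\begin{thm}\label{diag}
If $\TT$ has the thin trace property, then $\cf(\cof(t^0))>\cc$.
\end{thm}

\begin{proof}
Fix a witness $(A_\alpha:\alpha<\cc)$ and put $P_\alpha=A_\alpha^\omega$. List the thin trees as $(S_\beta:\beta<\cc)$, and let
$C_\beta$ be the countable set of those $\alpha$ with $|[S_\beta]\cap P_\alpha|>1$.

The cardinal $\cof(t^0)$ is infinite, since $t^0$ contains all singletons but not $\omom$. If its cofinality were at most $\cc$,
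there would be a basis $\bigcup_{\alpha<\cc}\Y_\alpha$ with $|\Y_\alpha|<\cof(t^0)$ for all $\alpha$. We find a member of $t^0$
that this basis fails to cover.

For $\alpha<\cc$, the set
\[ Z_\alpha=\bigcup\{[S_\beta]\cap P_\alpha:\beta<\alpha\text{ and }\alpha\notin C_\beta\} \]
has at most $|\alpha|$ elements, so it is in $t^0$ by Lemma~\ref{basic}(a). Apply Lemma~\ref{basic}(c) to
$\{Y\cup Z_\alpha:Y\in\Y_\alpha\}$ and remove $Z_\alpha$ from the resulting set. We obtain $X_\alpha\in t^0$ such that
$X_\alpha\sub P_\alpha\setminus Z_\alpha$ and no member of $\Y_\alpha$ contains $X_\alpha$.
Thus no member of the basis contains $X=\bigcup_{\alpha<\cc}X_\alpha$.

To see that $X\in t^0$, take $T\in\TT$ and choose $\beta$ with $S_\beta\le T$. If $\alpha>\beta$ and $\alpha\notin C_\beta$,
then $[S_\beta]\cap P_\alpha\sub Z_\alpha$, so $X_\alpha$ misses $[S_\beta]$. Hence
\[ X\cap[S_\beta]\ \sub\ \bigcup_{\alpha\in C_\beta}X_\alpha\ \cup
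   \bigcup_{\alpha\le\beta,\ \alpha\notin C_\beta}\bigl([S_\beta]\cap P_\alpha\bigr). \]
The first union is in $t^0$ by Lemma~\ref{basic}(b). The second has size less than $\cc$, so it is in $t^0$ too.
Therefore some $S\le S_\beta$ has no branch in $X$.
\end{proof}

If each $C_\beta$ has at most one element, Lemma~\ref{basic}(b) is not needed. The argument thus also covers the
abstract result \cite[Theorem 13]{BKW17}: let the $P_\alpha$ be the sets of branches of the trees in a selective disjoint antichain.
The counterparts of (a) and (c) then follow from the axioms for combinatorial tree forcings given there.

\section{Thin Laver and Miller trees}

\begin{thm}\label{thin}
Both $\LL$ and $\MM$ have the thin trace property.
\end{thm}

\begin{proof}
Enumerate $\twolom$ without repetitions as $(u_k:k\in\omega)$. Our witnesses are the $\cc$ many infinite sets
\[ A_z=\{k:u_k\sub z\},\qquad z\in\twoom. \]
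Let $T\in\TT$. For each splitting node $\sigma$ of $T$, K\"onig's lemma gives $z_\sigma\in\twoom$ such that
every finite initial segment of $z_\sigma$ is extended by $u_k$ for infinitely many $k\in\suc_T(\sigma)$.
Fix a function $p:\omega\setminus\{0\}\to\omega$ which takes every value infinitely often and satisfies $p(n)<n$.

We choose splitting nodes $\sigma_n$ of $T$, writing $z_n$ for $z_{\sigma_n}$. Start with $\sigma_0=\stem(T)$.
At step $n\ge1$, take $m_n\ge n$ so large that
\begin{equation}\label{separate}
\text{for all }i,j<n,\quad z_i\re m_n=z_j\re m_n\ \text{ implies }\ z_i=z_j.
\end{equation}
Then pick $k_n\in\suc_T(\sigma_{p(n)})$, different from $k_1,\dots,k_{n-1}$, with
\begin{equation}\label{close}
z_{p(n)}\re m_n\sub u_{k_n},
\end{equation}
and let $\sigma_n$ be the shortest splitting node of $T$ extending $\sigma_{p(n)}\ha k_n$.

Let $S$ consist of the initial segments of the $\sigma_n$. Each $\sigma_n$ receives infinitely many immediate successors,
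and no other node of $S$ splits, so $S$ is a Miller tree. If $T$ is a Laver tree, then $\sigma_n=\sigma_{p(n)}\ha k_n$ for all $n\ge1$,
and $S$ is a Laver tree. So $S\le T$ in either case.

Fix $z\in\twoom\setminus\{z_n:n\in\omega\}$. We show that $S$ has at most one branch in $A_z^\omega$.
Let $d(i)\in\omega$ be the length of the longest common initial segment of $z_i$ and $z$, and call $i$ a {\em record}
if $d(i)>d(j)$ for all $j<i$. Suppose that $x\in[S]\cap A_z^\omega$. Whenever $n\ge1$ and $\sigma_n\sub x$,
the number $k_n$ occurs in $x$, so $u_{k_n}\sub z$, and \eqref{close} gives
\begin{equation}\label{good}
d(p(n))\ge m_n.
\end{equation}
This happens for infinitely many $n$. Hence $d$ is unbounded, and there are infinitely many records.

\begin{sclaim}\label{record}
If $i$ is a record, then $\sigma_i\sub x$.
\end{sclaim}

Indeed, let $n$ be least such that $n>i$ and $\sigma_n\sub x$, and put $j=p(n)$. Since $\sigma_j\sub x$ and $j<n$, we have $j\le i$.
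As $i$ is a record, \eqref{good} yields $d(i)\ge d(j)\ge m_n$. So $z_i\re m_n=z\re m_n=z_j\re m_n$, and $z_i=z_j$ by~\eqref{separate}.
Then $d(i)=d(j)$, which for a record $i$ forces $j=i$. This proves the claim.

It follows that $x=\bigcup\{\sigma_i:i\text{ is a record}\}$. The records were defined without reference to $x$,
so $x$ is the only element of $[S]\cap A_z^\omega$. Thus $S$ is thin.
\end{proof}

\begin{cor}[Brendle, Khomskii, Wohofsky]\label{main}
The cardinals $\cof(\ell^0)$ and $\cof(m^0)$ both have cofinality greater than $\cc$.
\end{cor}

\begin{proof}
Combine Theorems~\ref{diag} and~\ref{thin}.
\end{proof}

\section{Problems}

The construction in Section~3 discards immediate successors of splitting nodes. It therefore does not apply to
full splitting Miller trees, in which $\suc_T(\sigma)=\omega$ at every splitting node. Nor does it produce a maximal antichain.
In particular, it leaves untouched the following two problems from~\cite{BKW17}.

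\begin{ques}
Does ZFC prove that the ideal of the full splitting Miller trees has cofinality greater than $\cc$?
\end{ques}

\begin{ques}
Does ZFC prove that $\LL$, or $\MM$, has a maximal antichain of size $\cc$ in which no two trees share a branch?
\end{ques}

\end{document}
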